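# Chords and tangents: a short proof of the two-boundary expected supremum representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez and Matomäki showed that the value of a two-boundary stopping problem for a linear diffusion is the expected supremum of a function whose two monotone branches solve a coupled implicit system. We give a short proof of the representation and of the existence of the branches. In suitable coordinates, the representation follows by differentiating a chord with respect to its endpoint. The branches are obtained by minimizing a weighted average over a compact interval.

## 1. The theorem

Let $X$ be a regular diffusion on $\mathcal I=(a,b)$ with natural boundaries and continuous coefficients $\mu$ and $\sigma>0$. Fix $r>0$ and put
$$\mathcal G=\tfrac12\sigma^2\frac{d^2}{dx^2}+\mu\frac d{dx}-r .$$
Let $\psi$ and $\varphi$ be the increasing and decreasing positive solutions of $\mathcal Gu=0$. Their Wronskian $W=\psi'\varphi-\psi\varphi'$ is a scale density, and $m(dx)=2\,dx/(\sigma^2W)$ is the speed measure. Let $T$ be an independent exponential time of rate $r$. Write $I_T$ and $M_T$ for the minimum and maximum of $X$ on $[0,T]$.

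The payoff $g$ is continuous, is $C^1$ outside a finite set $\mathcal P$, and satisfies
$$g/\varphi\to0\ \text{ at } a,\qquad g/\psi\to0\ \text{ at } b. \tag{T}$$
Condition (T) is necessary for the representation (Section 6). For $a\le z<y\le b$, let $\tau_{z,y}$ be the exit time from $(z,y)$. With zero payoff on $\{\tau=\infty\}$, put
$$V_{z,y}(x)=\mathbb E_x\big[e^{-r\tau_{z,y}}g(X_{\tau_{z,y}})\big],\qquad V(x)=\sup_\tau\mathbb E_x\big[e^{-r\tau}g(X_\tau)\big].$$

For $p\in\mathcal I$ let $u_p=\varphi(p)\psi-\psi(p)\varphi$. For $x\notin\mathcal P\cup\{p\}$ define
$$\Phi(x,p)=\frac{W(x)g(p)+g'(x)u_p(x)-g(x)u_p'(x)}{W(x)-u_p'(x)}. \tag{1}$$
For $p\in\{a,b\}$ take the limit of (1). By (T) this is $\Phi(\cdot,p)=g-g'u_p/u_p'$, where $u_a=\psi$ and $u_b=-\varphi$.

Let $a<z<y<b$. Call $f$ a *valley over* $(z,y)$ if

- $f$ is real and nonincreasing on $(a,z]$;
- $f=-\infty$ on $(z,y)$;
- $f$ is real and nondecreasing on $[y,b)$.

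For $k\in\mathbb R$, let $z_k<y_k$ be the endpoints of the interval $\{f<k\}$. The *partner* $\bar x$ of $x$ is the opposite endpoint at level $f(x)$:
$$\bar x=y_{f(x)}\quad(x\le z),\qquad \bar x=z_{f(x)}\quad(x\ge y).$$
In [1] the two branches of $f$ are called $f_1,f_2$, and the partner maps $\beta,\alpha$. The coupled system of [1, §4.1] is then the single equation
$$f(x)=\Phi(x,\bar x). \tag{2}$$

The main result of [1] has two parts, its Theorems 4.6 and 4.8. They correspond to Theorems 1 and 2 below. Section 6 compares the statements and records small corrections to the printed ones.

**Theorem 1 (representation).** *Let $f$ be a valley over $(z,y)$ that satisfies (2) outside $[z,y]\cup\mathcal P$. Put*
$$K=\sup_{t\le T}f(X_t)=f(I_T)\vee f(M_T).$$
*Then*
$$V_{z,y}(x)=\mathbb E_x[K;\,K>-\infty]\qquad\text{for all }x\in\mathcal I. \tag{3}$$
*The function $x\mapsto\mathbb E_xK^+$ is $r$-excessive. In particular, if both branches of $f$ are nonnegative, then $V_{z,y}(x)=\mathbb E_xK^+$ is $r$-excessive.*

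**Theorem 2 (existence).** *Let $g\in C^2(\mathcal I)$ and $h=-\mathcal Gg/r$. Suppose that $h$ is nonincreasing on $(a,\hat x]$ and nondecreasing on $[\hat x,b)$, and that $h(\hat x)<0<h(a+)\wedge h(b-)$. Put $\Phi(x,x)=h(x)$ and*
$$\gamma(x)=\min_{a\le p\le b}\Phi(x,p).$$

*(i) The function $\gamma$ is continuous, nonincreasing on $(a,\hat x]$ and nondecreasing on $[\hat x,b)$. It has the same limits as $h$ at $a$ and $b$. Hence $\{\gamma<0\}=(z^*,y^*)$, where $a<z^*<\hat x<y^*<b$ and $\gamma(z^*)=\gamma(y^*)=0$.*

*(ii) Let $f$ be the valley over $(z^*,y^*)$ that equals $\gamma$ outside this interval. Its branches are strictly monotone, and for $x\notin(z^*,y^*)$,*
$$f(x)=\Phi(x,\bar x)=\frac{\int_x^{\bar x}h\,u_{\bar x}\,dm}{\int_x^{\bar x}u_{\bar x}\,dm}.$$

*(iii) The time $\tau_{z^*,y^*}$ is optimal, and $V(x)=\mathbb E_x\big[\sup_{t\le T}\gamma^+(X_t)\big]$.*

*(iv) The values of $\Phi$, and hence of $f$, are conditional expectations. For $a\le z<x<y\le b$,*
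$$\Phi(z,y)=\mathbb E_x[h(X_T)\mid I_T=z,\ M_T<y]\quad(z>a),$$
$$\Phi(y,z)=\mathbb E_x[h(X_T)\mid M_T=y,\ I_T>z]\quad(y<b).$$

## 2. Previous work and what is new

Christensen, Salminen and Ta [7] proved verification theorems that take a representing function as given, and computed that function in one-boundary problems. For one boundary the representation is a single integration: $\mathbb P_x(M_T\ge t)=\psi(x)/\psi(t)$ for $t\ge x$, and $d(g/\psi)=\Phi(\cdot,a)\,d(1/\psi)$. See [1, §3] and [2]. The difficulty lies in the two-boundary case.

The only proof of the two-boundary theorems that I know is the original one [1]. The later paper [2] treats a single boundary. The proof in [1] runs as follows.

- For the representation, it computes the joint law of $(I_T,M_T)$, expands the expectation into five integrals, and changes variables using the derivative of the partner map. It then checks four regions of starting points.
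- For existence, it imports the optimal pair $(z^*,y^*)$ from earlier fixed-point results. It then studies the roots and boundary asymptotics of a function of two variables and differentiates the root curve implicitly.
- For the conditional expectations, it uses a separate Green kernel calculation.

There is also a general theory of supremum representations [4, 9, 10, 11], which constructs a representing function or process from a family of optimal stopping problems. That theory does not by itself show that a given solution of (2) represents $V_{z,y}$, nor does it give monotone branches. Bank and Baumgarten [3] introduced $\gamma$ as a stopping signal. In [1, Proposition 4.12] it is identified with $f$ after $f$ has been constructed.

The new contribution is the proof, which makes two simplifications.

1. **Integrate in the level $k$.** Only the tail of the single variable $K$ is needed, and that tail is a chord of a concave function. One derivative identity, (7) below, gives both Theorem 1 and the conditional expectations. No joint density, Green kernel or derivative of the partner map is needed, and all starting points are treated at once.
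2. **Minimize instead of solving the system.** Monotonicity of $\gamma$ is immediate from an averaging formula, and the nearest minimizer is automatically the partner. No fixed-point theorem, implicit function theorem or general existence theory for optimal stopping is used. Optimality is a consequence.

Several ingredients are borrowed. The change of scale is a variant of the one in Dayanik and Karatzas [8], which goes back to Dynkin. Division by a combination of $\psi$ and $\varphi$ is as in Beibel and Lerche [5]. Slicing by levels is the idea behind [4, 9, 10], and the tangent description of $\gamma$ follows [3]. The excessivity argument is that of [11] and [7, Lemma 2.2]. A one-boundary analogue of the monotonicity statement is in [7, §2.2].

Besides calculus, Dynkin's formula and optional stopping, we use two textbook facts [6, Ch. II]:

- At natural boundaries, $\varphi(a+)=\psi(b-)=\infty$ and $\int_a\varphi\,dm=\int^b\psi\,dm=\infty$.
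- Starting from $x$, the probability of hitting $p$ before $T$ is $\psi(x)/\psi(p)$ if $p\ge x$, and $\varphi(x)/\varphi(p)$ if $p\le x$. In particular, $I_T$ and $M_T$ have no atoms.

## 3. Chords and tangents

Put $w=\psi+\varphi$ and $\theta=\psi/w$. Then $\theta'=W/w^2>0$, and $\theta$ maps $\mathcal I$ onto $(0,1)$. **We now use $\theta$ as the coordinate**, so that $a=0$ and $b=1$. The solutions of $\mathcal Gu=0$ are exactly $w$ times the affine functions. Put
$$G=g/w,\qquad N=1/w.$$
Both extend continuously to $[0,1]$ and vanish at $0$ and $1$.

The operator $F\mapsto\mathcal G(wF)$ has order two and annihilates affine functions. It therefore equals $cF''$, where $c=\frac12\sigma^2w\theta'^2>0$. Since $\mathcal G1=-r$, we get
$$N''<0,\qquad |N''(t)|\,dt=r\,w\,dm,\qquad G''=hN''\ \text{ if }g\in C^2. \tag{4}$$

**Tangents.** Write $R_F(x,p)=F(p)-F(x)-F'(x)(p-x)$. As a function of $p$, the numerator of (1) divided by $W(x)$ is $g$ minus the solution of $\mathcal Gu=0$ tangent to $g$ at $x$. It thus equals $w(p)R_G(x,p)$. The denominator is the same expression for $g=1$. Hence
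$$\Phi(x,p)=\frac{R_G(x,p)}{R_N(x,p)},\qquad R_N(x,p)<0\qquad(p\in[0,1],\ p\ne x). \tag{5}$$
So $\Phi(x,p)=k$ means that the tangent to $G-kN$ at $x$ meets the graph again at $p$.

**Chords.** Let $F^{z,y}$ be $F$ with its arc over $[z,y]$ replaced by the chord. Let $Q_{z,y}(x)=\mathbb P_x(\tau_{z,y}\le T)$, which is $V_{z,y}(x)$ for the payoff $1$. Then
$$V_{z,y}=w\,G^{z,y},\qquad Q_{z,y}=w\,N^{z,y}\qquad(0\le z<y\le1). \tag{6}$$
For interior endpoints this is Dynkin's formula applied to $w$ times the chord. If $z=0$ or $y=1$, it follows from the hitting probabilities above. Both expressions are continuous in $(z,y)$.

The chord of $F$ with endpoints $e$ and $p$ has height $F(p)+(x-p)\frac{F(e)-F(p)}{e-p}$ at $x$. Its derivative in $e$ is $\frac{x-p}{(e-p)^2}R_F(e,p)$. Taking $F=G$ and $F=N$ gives, for fixed $x$,
$$\partial_zV_{z,y}=\Phi(z,y)\,\partial_zQ_{z,y},\qquad \partial_yV_{z,y}=\Phi(y,z)\,\partial_yQ_{z,y}. \tag{7}$$
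This holds whenever the moving endpoint lies outside $\mathcal P\cup\{0,x,1\}$. If $x\notin(z,y)$, both sides vanish.

## 4. Proof of Theorem 1

Fix $x$ and put
$$v(k)=V_{z_k,y_k}(x),\qquad q(k)=Q_{z_k,y_k}(x).$$
These functions are left-continuous with right limits. Since $I_T$ and $M_T$ have no atoms, $q(k)=\mathbb P_x(K\ge k)$.

For $k\le f(z)\wedge f(y)$ we have $(z_k,y_k)=(z,y)$. As $k\to\infty$ we have $(z_k,y_k)\to(0,1)$, so $v(k)\to0$. It is therefore enough to prove
$$dv=k\,dq, \tag{8}$$
for then $V_{z,y}(x)=-\int_{\mathbb R}k\,dq(k)=\mathbb E_x[K;K>-\infty]$. We check the jumps and the continuous part.

*Jumps.* Let $F=G-kN$, and let $L$ be the line meeting its graph at $z_k$ and $y_k$. Every $t\in(y_k,y_{k+})\setminus\mathcal P$ has $f(t)=k$ and partner $z_k$. By (2) and (5), $R_F(t,z_k)=0$. This says that the slope $(F(t)-F(z_k))/(t-z_k)$ has derivative zero. Thus $F=L$ on $[y_k,y_{k+}]$, and likewise on $[z_{k+},z_k]$. Hence $F^{z_{k+},y_{k+}}=F^{z_k,y_k}$, which by (6) is $\Delta v(k)=k\,\Delta q(k)$.

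*Continuous part.* The functions $z_k$ and $y_k$ are monotone. So finitely many points cut the $k$-axis into open intervals on which each of them is either constant or stays in one component of $(0,1)\setminus(\mathcal P\cup\{x,z,y\})$. On such an interval, (7) and the chain rule for a $C^1$ function of monotone functions give
$$dv^c-k\,dq^c=\big(\Phi(z_k,y_k)-k\big)\,\partial_zQ\;dz_k^c+\big(\Phi(y_k,z_k)-k\big)\,\partial_yQ\;dy_k^c .$$
Here the superscript $c$ denotes the nonatomic part, and the term of a constant endpoint is omitted.

If $f$ is continuous at $y_k$, then $f(y_k)=k$, so $\Phi(y_k,z_k)=k$ by (2). The remaining $k$ form countably many points or intervals on which $y_k$ is constant, and these are $dy^c$-null. So the second term vanishes, and by symmetry so does the first. This proves (8), and hence (3).

*Excessivity.* Let $J(x)=\mathbb E_xK^+$. By the Markov property,
$$e^{-rt}\,\mathbb E_xJ(X_t)=\mathbb E_x\Big[\sup_{t\le s\le T}f^+(X_s);\ T>t\Big].$$
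This increases to $J(x)$ as $t\downarrow0$, because $I_T<x<M_T$ almost surely. ∎

## 5. Proof of Theorem 2

Taylor's formula, (4) and (5) give
$$\Phi(x,p)=\frac{\int_x^p h(t)\,(p-t)N''(t)\,dt}{\int_x^p(p-t)N''(t)\,dt}=\frac{\int_x^p h\,u_p\,dm}{\int_x^p u_p\,dm}. \tag{9}$$
The second equality holds because $(p-t)w(t)$ is a constant multiple of $u_p(t)$. The cases $p=0,1$ follow by monotone convergence, since $h$ is bounded below.

Thus **$\Phi(x,p)$ is an average of $h$ between $x$ and $p$, with a weight that does not depend on $x$.** By (5) and (9), $\Phi$ is continuous on $(0,1)\times[0,1]$. So the minimum defining $\gamma$ is attained, $\gamma$ is continuous, and $\gamma\le h$. Also, by (5),
$$\gamma(x)\ge k\iff\text{the tangent to }G-kN\text{ at }x\text{ majorizes }G-kN\text{ on }[0,1]. \tag{10}$$
In Steps 1–3 we treat one side of $\hat x$. The other side is symmetric.

**Step 1: monotonicity.** Let $\hat x\le x<x'$. All values $h(t)$ with $t\ge x$ are at least $h(x)\ge\gamma(x)$. If $p\ge x$, then $\Phi(x',p)$ is an average of such values. If $p<x$, it is an average of such values and of $\Phi(x,p)\ge\gamma(x)$. Hence $\gamma(x')\ge\gamma(x)$.

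**Step 2: boundary limits.** Let $k<h(0+)$ and $F=G-kN$. Since the boundary is natural, (4) shows that $N''$ is not integrable at $0$. As $F''=(h-k)N''$, we get $F'(0+)=+\infty$.

Choose $\lambda$ so large that $F(t)<\lambda t$ on $[\hat x,1]$. The function $F(t)-\lambda t$ vanishes at $0$ and is positive for small $t>0$. Its maximum over $[0,1]$ is therefore attained in $(0,\hat x)$, and at that point $\gamma\ge k$ by (10). With Step 1 and $\gamma\le h$, this gives $\gamma(0+)=h(0+)$. Since $\gamma(\hat x)\le h(\hat x)<0$, part (i) follows.

**Step 3: the minimizer is the partner.** Let $x\ge y^*$, $k=\gamma(x)\ge0$ and $F=G-kN$. Since $h(x)\ge k>h(\hat x)$, formula (9) gives
$$k\le\Phi(x,\hat x)<h(x)\le\Phi(x,t)\qquad\text{for all }t\ge x.$$
So the largest minimizer $p$ of $\Phi(x,\cdot)$ lies to the left of $x$. By (5), the tangent $L$ to $F$ at $x$ majorizes $F$, touches it at $p$ and $x$, and lies strictly above it in between.

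Any line majorizing $F$ is at least $L$ at $p$ and at $x$, so it cannot touch $F$ in $(p,x)$. By (10), $\gamma<k$ on $(p,x)$. If $p>0$, then $L$ is also the tangent at $p$, so $\gamma(p)\ge k$.

The interval $\{f<k\}=\{\gamma<k\}$ is therefore exactly $(p,x)$. Thus $p=\bar x$ and $f(x)=\Phi(x,\bar x)$. Moreover $x=y_{f(x)}$, so the branch is strictly monotone. Together with (9), this proves (ii).

**Step 4: optimality.** Step 3 with $x=y^*$ shows that the chord of $G$ over $[z^*,y^*]$ majorizes $G$. By (6), $V_{z^*,y^*}\ge g$. By Theorem 1, the continuous function $V_{z^*,y^*}(x)=\mathbb E_x[\sup_{t\le T}\gamma^+(X_t)]$ is $r$-excessive. Optional stopping gives $V\le V_{z^*,y^*}$, which proves (iii).

**Step 5: conditional expectations.** For $z<x<y$, let $A=\{z<I_T,\ M_T<y\}=\{T<\tau_{z,y}\}$. Dynkin's formula reads
$$\mathbb E_x[h(X_T);A]=g(x)-V_{z,y}(x),\qquad\text{while}\qquad \mathbb P_x(A)=1-Q_{z,y}(x).$$
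These identities extend to $z=0$ or $y=1$ by monotone convergence. Differentiate both in $z$, or both in $y$, and divide. By (7) the quotients are $\Phi(z,y)$ and $\Phi(y,z)$, respectively. This proves (iv). ∎

## 6. Comparison with the statements in [1]

This section is not used in the proofs. It checks that our formulation loses nothing.

**Hypotheses not needed.** Theorem 1 does not require second derivatives of $g$, the inequalities $g(z),g(y)\ge0$, or an ordering of $f(a+)$ and $f(b-)$. The hypothesis on $h$ in Theorem 2 is [1, Assumption 4.7] without the condition $h(a+)\le h(b-)$. When that condition holds, (i) and (ii) show that every $x\le z^*$ has $\bar x<b$, as in [1].

**Condition (T).** This condition is supplied by [1, Assumption 4.5(b)]. In case (a) of that assumption it is used tacitly, when boundary terms are discarded. It is also necessary. If (3) holds for some valley, then for $x\ge y$ the laws of $I_T$ and $M_T$ give
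$$|g(x)|\le C\varphi(x)+\psi(x)\int_x^b|f|\,d(-1/\psi),$$
with a finite constant $C$ and a convergent integral. Hence $g/\psi\to0$ at $b$, and symmetrically $g/\varphi\to0$ at $a$.

Nor does (T) restrict the monotonicity, zeros and formulas asserted in [1, Theorem 4.8]. The standing assumption $\mathbb E_x\sup_te^{-rt}|g(X_t)|<\infty$ of [1] makes $G$ bounded. By (4), $G$ is concave near $0$ and $1$, so it has finite limits there. Subtracting a solution of $\mathcal Gu=0$ from $g$ then achieves (T). This changes neither $h$, nor (1), nor the smooth-fit equations $\Phi(z^*,y^*)=\Phi(y^*,z^*)=0$.

**The branches are those of [1].** There they are obtained from roots $i<\hat x<j$ of $\Phi(i,j)=\Phi(j,i)$, with common value $k\ge0$. Every such root equals $(z_k,y_k)$, as we now show.

The function $F=G-kN$ has a common tangent $L$ at $i$ and $j$. So $\int_i^j\ell F''=0$ for every affine $\ell$. Also $F''>0$ exactly on the interval $(s_1,s_2)=\{h<k\}$, which contains $\hat x$. Taking $\ell(t)=s_2-t$ forces $i<s_1$, and taking $\ell(t)=t-s_1$ forces $j>s_2$. Concavity now gives $F\le L$ outside $(s_1,s_2)$, and convexity then gives it inside. By (10) and the definition of $\gamma$, we get $\gamma(i)=\gamma(j)=k$. Strict monotonicity gives $(i,j)=(z_k,y_k)$.

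**Signs.** In [1] the right side of (3) is written as
$$\mathbb E_x\big[f_1(I_T)\mathbf 1_{\{I_T\le z\}}\vee f_2(M_T)\mathbf 1_{\{M_T\ge y\}}\big].$$
This agrees with (3) when $f_1(z-)\wedge f_2(y+)\ge0$. Otherwise it is strictly larger on $(z,y)$, because a side that has not been visited contributes $0$ to the maximum. The integrals actually evaluated in [1, §§4.1–4.2] are those of (3), which is the correct form for signed branches.

Under the printed condition $f_1(z)\vee f_2(y)\ge0$, the displayed expression equals $\mathbb E_xK^+$, so it is excessive by Theorem 1. For excessivity of $V_{z,y}$ itself, $\vee$ should read $\wedge$. Indeed, if $f_1(z-)<0\le f_2(y)$, then (2) and (5) give $G^{z,y}$ a strictly convex corner at $z$.

**Two conventions.** The conditional expectations printed in [1, Theorem 4.8] omit the factor $1/r$ present in the adjacent integral formulas. Part (iv) includes it.

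Also, [1] sets $\bar x=a$ on the right branch from level $f(a+)$ onwards. At the points used in our proof, this differs from our definition only if $f$ is constant near $a$, and then only at that one level $k$. There it replaces $z_k$ by $z_{k+}$. The jump argument still applies: first $F=L$ on $[z_{k+},z_k]$, and then $F=L$ on $[y_k,y_{k+}]$.

## References

1. L. H. R. Alvarez E. and P. Matomäki, *Expected supremum representation and optimal stopping*, arXiv:1505.01660 (2015).
2. L. H. R. Alvarez E. and P. Matomäki, *Expected supremum representation of a class of single boundary stopping problems*, arXiv:1703.05094 (2017).
3. P. Bank and C. Baumgarten, *Parameter-dependent optimal stopping problems for one-dimensional diffusions*, Electron. J. Probab. 15 (2010), 1971–1993.
4. P. Bank and N. El Karoui, *A stochastic representation theorem with applications to optimization and obstacle problems*, Ann. Probab. 32 (2004), 1030–1067.
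5. M. Beibel and H. R. Lerche, *A new look at optimal stopping problems related to mathematical finance*, Statist. Sinica 7 (1997), 93–108.
6. A. N. Borodin and P. Salminen, *Handbook of Brownian Motion: Facts and Formulae*, 2nd ed., Birkhäuser, 2002.
7. S. Christensen, P. Salminen and B. Q. Ta, *Optimal stopping of strong Markov processes*, Stochastic Process. Appl. 123 (2013), 1138–1159; arXiv:1203.4726.
8. S. Dayanik and I. Karatzas, *On the optimal stopping problem for one-dimensional diffusions*, Stochastic Process. Appl. 107 (2003), 173–212.
9. N. El Karoui and H. Föllmer, *A non-linear Riesz representation in probabilistic potential theory*, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005), 269–283.
10. N. El Karoui and A. Meziou, *Max-plus decomposition of supermartingales and convex order. Application to American options and portfolio insurance*, Ann. Probab. 36 (2008), 647–697.
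11. H. Föllmer and T. Knispel, *Potentials of a Markov process are expected suprema*, ESAIM Probab. Stat. 11 (2007), 89–101.
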